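\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Large gaps for the derivatives of Hardy's function]{An elementary proof of large gaps between the zeros of the derivatives of Hardy's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bui and Hall [Mathematika 69 (2023), 780--794] proved that infinitely many normalised gaps between the zeros of $Z'(t)$ exceed $1.9$. Their proof needs the twisted fourth moment of the Riemann zeta-function and the numerical evaluation of nine-dimensional integrals. We give a short proof, with $2$ in place of $1.9$, which uses only the diagonal terms in the mean square of a finite sum and ends in a calculation that can be done by hand. It also improves their bounds for the higher derivatives.
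\end{abstract}

\allowdisplaybreaks

\maketitle

\section{Introduction}

Write
\[
Z(t):=e^{i\theta(t)}\zeta(\tfrac12+it),\qquad \theta(t):=\operatorname{Im}\log\Gamma(\tfrac14+\tfrac{it}{2})-\tfrac t2\log\pi,
\]
for Hardy's function, which is real on the real line. For $k\geq1$, list the non-negative zeros of $Z^{(k)}$, with multiplicity, as $t_1^{(k)}\leq t_2^{(k)}\leq\ldots$. There are infinitely many, by the theorems of Hardy and Rolle. The quantity
\[
\Lambda^{(k)}:=\limsup_{n\rightarrow\infty}\frac{t_{n+1}^{(k)}-t_n^{(k)}}{2\pi/\log t_n^{(k)}}
\]
measures the large gaps in units of what is, on the Riemann Hypothesis (RH), the mean gap.

The bound $\Lambda^{(1)}>1.4$ was found on RH by Conrey and Ghosh \cite{CG}. Hall \cite{H99} brought Wirtinger's inequality into the subject. Together with the second moment it gives $\Lambda^{(k)}\geq\sqrt{(2k+3)/(2k+1)}$, and with fourth moments Hall \cite{H04} reached $\Lambda^{(1)}>1.5462$. Bui and Hall \cite[Theorem 1]{BH} then proved that $\Lambda^{(1)}>1.9$. These last three bounds are unconditional, as are all the results below. Our purpose is to give a simpler proof of the theorem of Bui and Hall, and the proof yields a little more.

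\begin{theorem}\label{thm1}
The zeros of $Z'(t)$ satisfy
\[
\Lambda^{(1)}>2.
\]
\end{theorem}

In \cite{BH}, Wirtinger's inequality is applied to the product of two translates of $Z^{(k)}$ and an amplifier. The resulting mean values come from a formula of Bui and Milinovich \cite{BM}. This rests on the twisted fourth moment of Bettin, Bui, Li and Radziwi\l\l\ \cite{BBLR}, and hence on estimates for sums of Kloosterman sums. The main terms are nine-dimensional integrals, which are evaluated numerically.

We use no moment formula for $\zeta(s)$. By Plancherel's theorem, Wirtinger's inequality says that a function with no large gap between its zeros cannot have too much of its mass at low frequencies. To contradict this we need an upper bound at the high frequencies, but only a lower bound at the low ones. The high frequencies of $Z^{(k)}$ are short Dirichlet polynomials, so their mean squares remain diagonal even after multiplication by an amplifier of length about $T^{3/4}$. At the low frequencies, the part that we cannot evaluate is a square, and we discard it.

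The argument is the same for every derivative.

\begin{theorem}\label{thm2}
We have $\Lambda^{(2)}>1.7$. Moreover, for all integers $k\geq1$ and $r\geq2$,
\begin{equation}\label{allk}
\Lambda^{(k)}>\sqrt{\frac{2k+3}{2k+1}}\,\bigg(1+\frac{2r-1}{r^2+2k+2}\bigg).
\end{equation}
\end{theorem}

Theorem 2 of \cite{BH} covers $2\leq k\leq10$. Table 1 shows that each of those bounds follows from Theorem \ref{thm2} with $r=3$.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c||c|c|c||c|c|c|}
\hline
$k$ & \cite{BH} & here & $k$ & \cite{BH} & here & $k$ & \cite{BH} & here\\
\hline\hline
$2$ & $1.606$ & $1.7$ & $5$ & $1.306$ & $1.345$ & $8$ & $1.205$ & $1.252$\\
$3$ & $1.451$ & $1.467$ & $6$ & $1.265$ & $1.307$ & $9$ & $1.184$ & $1.232$\\
$4$ & $1.365$ & $1.396$ & $7$ & $1.231$ & $1.277$ & $10$ & $1.167$ & $1.215$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Lower bounds for $\Lambda^{(k)}$.}
\end{table}

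For large $k$, the choice $r=\lceil\sqrt{2k}\,\rceil$ gives $\Lambda^{(k)}\geq1+(2k)^{-1/2}+O(k^{-1})$. For an approach to these gaps through the joint moments predicted by random matrix theory, see Forrester and Wei \cite{FW}. We do not treat the separate, conditional results of \cite{BH} on small distances between zeros.

Several of our ingredients are borrowed. Amplifiers were combined with Hall's method by Bredberg \cite{B} and in \cite{BM}, and coefficients of divisor type were used to find large gaps by Conrey, Ghosh and Gonek \cite{CGG}. Discarding a square is the device behind the lower bounds for moments of Conrey and Ghosh \cite{CG84} and Soundararajan \cite{S}. The recent paper \cite{Six} uses orthogonal projections and the frequencies of Hardy's function to bound the sixth moment from below. Sums indexed by reduced fractions appear in the work of Durkan and Pearce-Crump \cite{DP} on large gaps between zeros of $L$-functions.

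\section{Reduction to mean values of Dirichlet polynomials}

Throughout, $T$ is large, $t\in[T,2T]$, and
\[
L:=\tfrac12\log T,\qquad \ell(t):=\tfrac12\log\frac{t}{2\pi},\qquad \omega_n=\omega_n(t):=\ell(t)-\log n.
\]
Note that $L-1<\ell(t)<L$. We write $x_+=\max(x,0)$ and $\widehat f(\xi)=\int_{\mathbb R}f(u)e^{-i\xi u}du$. Implied constants may depend on all fixed parameters and functions.

\subsection{A local inequality}

We use two classical facts. The first is Wirtinger's inequality \cite[Theorem 257]{HLP}: a real function $f\in C^1[a,b]$ which vanishes at $a$ and $b$ satisfies
\begin{equation}\label{wirt}
\int_a^bf(u)^2du\leq\Big(\frac{b-a}{\pi}\Big)^2\int_a^bf'(u)^2du.
\end{equation}
The second is the simplest approximation to the zeta-function \cite[Theorem 4.11]{T},
\begin{equation}\label{zeta}
\zeta(s)=\sum_{n\leq T}n^{-s}+O(T^{-1/2})\qquad\big(|\operatorname{Re}s-\tfrac12|\leq 1/L,\ \ T/2\leq\operatorname{Im}s\leq3T\big).
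\end{equation}

Fix a smooth even function $V\geq0$, supported in $[-1,1]$ and not identically zero. Then $V=\widehat v$ for a real Schwartz function $v$. For $\xi\geq0$ let
\[
S(t,\xi):=\sum_{n\leq T}\frac{\omega_n^k\,V(\xi-\omega_n)}{n^{1/2+it}}.
\]
Up to a factor of modulus one, this approximates the Fourier transform at $\xi$ of $Z^{(k)}$ localised near $t$. The only terms that occur have
\begin{equation}\label{support}
n\leq e^{L+1-\xi}.
\end{equation}
In particular $S(t,\xi)=0$ for $\xi>L+1$.

\begin{proposition}\label{local}
Suppose that $\Lambda^{(k)}<\lambda$, and let $\varepsilon>0$. Then, uniformly for $t\in[T,2T]$,
\[
\int_0^\infty(\lambda^2\xi^2-L^2)\,|S(t,\xi)|^2d\xi\geq-O(T^{-1+\varepsilon}).
\]
\end{proposition}

\begin{proof}
We may take $\varepsilon$ small. Choose $\lambda_0$ with $\Lambda^{(k)}<\lambda_0<\lambda$ and put
\[
f(u):=Z^{(k)}(t+u)v(u).
\]
Beyond $T/2$, consecutive zeros of $Z^{(k)}$ are at most $\pi\lambda_0/L$ apart. Apply \eqref{wirt} to $f$ between each such pair and sum. The range $u\leq-T/3$ is negligible, since $v$ decays rapidly and each derivative of $Z$ has at most polynomial growth. Hence
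\[
L\|f\|_2\leq\lambda_0\|f'\|_2+O(T^{-1}).
\]
As $f$ is real, $|\widehat f\,|$ is even. Writing $\|\cdot\|_+$ for the norm of $L^2(0,\infty)$, we deduce from Plancherel's theorem that
\begin{equation}\label{half}
L\|\widehat f\,\|_+\leq\lambda_0\|\xi\widehat f\,\|_++O(T^{-1}).
\end{equation}

It remains to replace $\widehat f$ by $S$. For complex $u$ with $|u|\leq2T^\varepsilon$ and $|\operatorname{Im}u|\leq1/L$, Stirling's formula gives $\theta(t+u)=\theta(t)+u\ell(t)+O(T^{-1+2\varepsilon})$. The sum in \eqref{zeta} is trivially $O(T^{1/2})$, so for these $u$,
\[
Z(t+u)=G(u)+O(T^{-1/2+2\varepsilon}),\qquad G(u):=e^{i\theta(t)}\sum_{n\leq T}\frac{e^{i\omega_nu}}{n^{1/2+it}}.
\]
By Cauchy's estimate we may differentiate this at real $u$ with $|u|\leq T^\varepsilon$, losing a factor $O(L)$ each time. Let $g=G^{(k)}v$. The range $|u|>T^\varepsilon$ is again negligible by the decay of $v$, and so
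\[
\|f-g\|_2+\|f'-g'\|_2\ll T^{-1/2+3\varepsilon}.
\]
But $\widehat g(\xi)=i^ke^{i\theta(t)}S(t,\xi)$. Thus \eqref{half} and Plancherel's theorem give
\[
L\|S(t,\cdot)\|_+\leq\lambda_0\|\xi S(t,\cdot)\|_++O(T^{-1/2+4\varepsilon}).
\]
We square this, use $(\lambda_0x+y)^2\leq\lambda^2x^2+O(y^2)$, and rename $\varepsilon$.
\end{proof}

\subsection{The amplifier}

Fix an integer $r\geq2$ and a number $0\leq\delta<1$. Let $\alpha$ be the completely multiplicative function with $\alpha(p)=r$ for primes $p>r^2$ and $\alpha(p)=0$ for the other primes. It is a convenient substitute for the divisor function $d_r$. Our amplifier is the single block
\[
A(t):=\sum_{M<h\leq eM}\frac{\alpha(h)}{h^{1/2-it}},\qquad M:=e^{(1+\delta)L}=T^{(1+\delta)/2}.
\]
All the arithmetic we need is in the following standard lemma.

\begin{lemma}\label{arith}
There are constants $c_1,c_2>0$, depending only on $r$, such that
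\begin{equation}\label{first}
\sum_{n\leq X}\alpha(n)\sim c_1X(\log X)^{r-1}\qquad(X\rightarrow\infty)
\end{equation}
and, for every continuous function $F$ on a rectangle $[0,x_0]\times[0,z_0]$,
\begin{equation}\label{second}
\lim_{L\rightarrow\infty}\frac{1}{L^{r^2+1}}\sum_{\substack{a\leq e^{x_0L},\ b\leq e^{z_0L}\\(a,b)=1}}\!\!\frac{\alpha(a)^2}{ab}F\Big(\frac{\log a}{L},\frac{\log b}{L}\Big)=c_2\int_0^{z_0}\!\!\int_0^{x_0}F(x,z)x^{r^2-1}dx\,dz.
\end{equation}
\end{lemma}

\begin{proof}
Write $\alpha=d_r*\beta$. The Dirichlet series of $\beta$ has Euler factors $(1-p^{-s})^r/(1-\alpha(p)p^{-s})$, which have no linear term when $p>r^2$. So $\sum\beta(n)/n$ converges absolutely, to a positive number. Now \eqref{first} follows by dominated convergence from the elementary estimate $\sum_{n\leq X}d_r(n)\sim X(\log X)^{r-1}/(r-1)!$.

Next, for real $s_1,s_2>1$,
\[
\sum_{(a,b)=1}\frac{\alpha(a)^2}{a^{s_1}b^{s_2}}=\prod_p\Big(\frac{1}{1-\alpha(p)^2p^{-s_1}}+\frac{1}{1-p^{-s_2}}-1\Big)=\zeta(s_1)^{r^2}\zeta(s_2)K(s_1,s_2).
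\]
The Euler factors of $K$ are positive and equal to $1+O(p^{-2})$ for $s_1,s_2\geq1$, so $K$ is continuous and positive there. Take $s_1=1+j_1/L$ and $s_2=1+j_2/L$ with fixed integers $j_1,j_2\geq1$. The sum is then asymptotic to $K(1,1)L^{r^2+1}j_1^{-r^2}j_2^{-1}$. This is \eqref{second} on the whole quadrant for $F=e^{-j_1x-j_2z}$, with $c_2=K(1,1)/(r^2-1)!$.

We finish by Karamata's argument. If $F$ is continuous with compact support in $[0,\infty)^2$, then $e^{x+z}F$ is a uniform limit of polynomials in $e^{-x}$ and $e^{-z}$, so the formula holds for $F$. Since the limiting measure has a density, the cut-off to a rectangle may be approximated from above and below by continuous functions.
\end{proof}

Fix a smooth function $W\geq0$, supported in $[1,2]$, with $\int W=1$, and let
\[
\Sigma_k(\lambda):=\int_{\mathbb R}W\Big(\frac tT\Big)\int_0^\infty(\lambda^2\xi^2-L^2)\,|S(t,\xi)A(t)|^2d\xi\,dt.
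\]
By \eqref{first} we have $|A(t)|^2\ll ML^{2r-2}\ll T^{1-\varepsilon}$ for some $\varepsilon>0$. So Proposition \ref{local} shows that
\begin{equation}\label{reduction}
\Lambda^{(k)}<\lambda\quad\Longrightarrow\quad\Sigma_k(\lambda)\geq-O(T).
\end{equation}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{The mean value estimate}

For $j\geq1$ let
\begin{equation}\label{Ij}
I_j:=\int_0^1(1+\delta-y)^{r^2-1}y^{2r-2}\big((1-y)^j-(\delta-y)_+^j\big)dy.
\end{equation}

\begin{proposition}\label{mean}
There is a constant $c>0$, depending only on $r$ and $V$, such that for $k\geq1$, $\lambda>0$ and $\lambda\delta<1$ we have
\[
\limsup_{T\rightarrow\infty}\frac{\Sigma_k(\lambda)}{TL^{(r+1)^2+2k}}\leq c\,\bigg(\frac{\lambda^2I_{2k+3}}{2k+3}-\frac{I_{2k+1}}{2k+1}\bigg).
\]
\end{proposition}

\begin{proof}
We first reduce to diagonal terms. Multiply out $S(t,\xi)A(t)$ and write $h=am$, $n=bm$ with $(a,b)=1$. This gives
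\begin{equation}\label{product}
S(t,\xi)A(t)=\sum_{(a,b)=1}\frac{\alpha(a)}{\sqrt{ab}}\,C_{a,b}(t,\xi)\Big(\frac ab\Big)^{it},
\end{equation}
where
\[
C_{a,b}(t,\xi):=\sum_{M/a<m\leq eM/a}\frac{\alpha(m)}{m}\,\omega_{bm}^k\,V(\xi-\omega_{bm}).
\]
Here $a\leq eM$ and, by \eqref{support}, $b\leq e^{L+1-\xi}$. Fix $\eta>0$ so small that $\delta+\eta<1$ and $\lambda(\delta+\eta)<1$, and put $B=e^{(1-\delta-\eta)L}$. Split \eqref{product} as $P+R$, where $P$ consists of the terms with $b\leq B$.

If $\xi\geq L/\lambda$ and $T$ is large, then $e^{L+1-\xi}\leq B$, so $R$ is empty. Therefore
\begin{equation}\label{discard}
(\lambda^2\xi^2-L^2)\,|R|^2\leq0\qquad\text{for all }\xi\geq0,
\end{equation}
and replacing $|P+R|^2$ by $|P|^2+2\operatorname{Re}(P\overline R)$ can only increase $\Sigma_k(\lambda)$.

Every term of $P\overline R$, and every off-diagonal term of $|P|^2$, comes from two distinct reduced fractions $a/b$ and $a'/b'$ with $b\leq B$ and $a'\leq eM$. Since $ab'$ and $a'b$ are distinct positive integers,
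\[
\Big|\log\frac{ab'}{a'b}\Big|\geq\frac{1}{2a'b}\geq\frac{1}{2eMB}\gg T^{-1+\eta/2}.
\]
Note that this requires no bound for $b'$. The coefficients depend on $t$ only through $\ell(t)$, so $\partial_t^jC_{a,b}\ll_jT^{-j}L^{k+r-1}$, and also $\alpha(a)\leq\sqrt a$. Repeated integration by parts in $t$ shows that each such term contributes $O(T^{-10})$ to $\Sigma_k(\lambda)$. There are $O(T^3)$ of them, and hence
\begin{equation}\label{diag}
\Sigma_k(\lambda)\leq\int_{\mathbb R}W\Big(\frac tT\Big)\sum_{\substack{a\leq T,\ b\leq B\\(a,b)=1}}\frac{\alpha(a)^2}{ab}\int_0^\infty(\lambda^2\xi^2-L^2)\,C_{a,b}(t,\xi)^2d\xi\,dt+O(1).
\end{equation}

We now evaluate the right hand side. Write
\[
a=e^{xL},\qquad b=e^{zL},\qquad y=1+\delta-x,\qquad\tau=1-y-z,
\]
and let $N=M/a=e^{yL}$. The terms $o(1)$ below are uniform in $a$, $b$, $t$ and $\xi$. By \eqref{first},
\[
\sum_{m\leq X}\alpha(m)=c_1XL^{r-1}\big(y_+^{r-1}+o(1)\big)\qquad(N\leq X\leq eN);
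\]
when $N\leq e^{\sqrt L}$ this holds because both sides are $o(XL^{r-1})$, as $r\geq2$. In the sum defining $C_{a,b}$ we have $\omega_{bm}=\omega-\log(m/N)$, where $0<\log(m/N)\leq1$ and
\[
\omega:=\ell(t)-\log(bN)=\tau L+O(1).
\]
Thus $C_{a,b}(t,\xi)$ vanishes unless $|\xi-\omega|\leq2$, and partial summation gives
\[
C_{a,b}(t,\xi)=c_1L^{k+r-1}\big(y_+^{r-1}\tau^k\,U(\xi-\omega)+o(1)\big),\qquad U(\xi):=\int_0^1V(\xi+u)du.
\]
It follows that
\begin{equation}\label{inner}
\int_0^\infty(\lambda^2\xi^2-L^2)\,C_{a,b}(t,\xi)^2d\xi=c_1^2\|U\|_2^2\,L^{2k+2r}\big(y_+^{2r-2}\tau_+^{2k}(\lambda^2\tau^2-1)+o(1)\big).
\end{equation}
Indeed, the range of integration contains the whole support of $C_{a,b}(t,\cdot)$ if $\omega>2$, and none of it if $\omega<-2$. In the remaining case $\tau\ll1/L$, and both sides are $o(L^{2k+2r})$ as $k\geq1$.

Insert \eqref{inner} in \eqref{diag}, apply \eqref{second} on $[0,2]\times[0,1-\delta-\eta]$, and change variables from $(x,z)$ to $(y,\tau)$. With $c=c_1^2c_2\|U\|_2^2$, the upper limit in the proposition is at most
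\[
c\iint\limits_{\substack{y,\tau\geq0\\ \delta+\eta\leq y+\tau\leq1}}(1+\delta-y)^{r^2-1}y^{2r-2}\tau^{2k}(\lambda^2\tau^2-1)\,d\tau\,dy.
\]
Let $\eta\rightarrow0$ and integrate over $(\delta-y)_+\leq\tau\leq1-y$ to complete the proof.
\end{proof}

If $\Lambda^{(k)}<\lambda<1/\delta$, then by \eqref{reduction} the right hand side in Proposition \ref{mean} is non-negative. We conclude that, for all $k\geq1$, $r\geq2$ and $0\leq\delta<1$,
\begin{equation}\label{final}
\Lambda^{(k)}\geq\min\Bigg\{\frac1\delta,\ \sqrt{\frac{2k+3}{2k+1}\cdot\frac{I_{2k+1}}{I_{2k+3}}}\,\Bigg\},
\end{equation}
where $1/0=\infty$.

\subsection{Numerical evaluation}

Take $r=3$ and $\delta=1/2$. Substitute $y=1-u$ in the first part of \eqref{Ij} and $y=(1-u)/2$ in the second. Since $\int_0^1u^n(1-u)^4du=\frac15\binom{n+5}{5}^{-1}$, we get
\begin{align}
1280\,I_j&=5\int_0^1\big((1+2u)^8-2^{-j-5}(2+u)^8\big)u^j(1-u)^4du\nonumber\\
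&=\sum_{i=0}^8\binom8i\big(2^i-2^{3-i-j}\big)\binom{i+j+5}{5}^{-1}.\label{nine}
\end{align}
The terms are listed in Table 2.

\begin{table}[h!]
\centering
\small
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}
\hline
$i$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\
\hline\hline
$j=3$ & $0$ & $0.095$ & $0.417$ & $0.955$ & $1.409$ & $1.391$ & $0.895$ & $0.341$ & $0.059$\\
$j=5$ & $0.003$ & $0.032$ & $0.139$ & $0.347$ & $0.559$ & $0.597$ & $0.410$ & $0.165$ & $0.030$\\
$j=7$ & $0.001$ & $0.012$ & $0.056$ & $0.149$ & $0.256$ & $0.290$ & $0.209$ & $0.088$ & $0.017$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{The terms of \eqref{nine}, rounded to three decimal places.}
\end{table}

The rows add up to $5.562$, $2.282$ and $1.078$, each with a rounding error less than $0.005$. Hence
\[
\frac{5I_3}{3I_5}>\frac{5\times5.55}{3\times2.29}>4\qquad\text{and}\qquad\frac{7I_5}{5I_7}>\frac{7\times2.27}{5\times1.09}>1.7^2.
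\]
By continuity the first inequality remains true for some $\delta<1/2$, and then \eqref{final} gives $\Lambda^{(1)}>2$. This is Theorem \ref{thm1}. The second inequality and \eqref{final} give $\Lambda^{(2)}>1.7$.

Finally take $\delta=0$ and any $r\geq2$. Then \eqref{Ij} is a beta integral, equal to $\Gamma(r^2+j)\Gamma(2r-1)/\Gamma(r^2+j+2r-1)$, and so
\[
\frac{I_{2k+1}}{I_{2k+3}}=\Big(1+\frac{2r-1}{r^2+2k+1}\Big)\Big(1+\frac{2r-1}{r^2+2k+2}\Big).
\]
The first factor exceeds the second, so \eqref{final} implies \eqref{allk}. This completes the proof of Theorem \ref{thm2}.

\end{document}
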